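\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\I}{{\bf 1}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BQ}{{\mathbb Q}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Tail processes on groups:\\ Realization and ergodic properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last proved that a spectrally decomposable random field on a locally compact
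Abelian group satisfies the space shift formula iff its exceedance measure is
mass-stationary. We extend this to all locally compact second countable groups
$\BG$. We also show that the non-degenerate fields with these properties are
exactly the non-degenerate tail processes of stationary regularly varying
fields, with convergence in total variation on compact sets. All of them arise
from ergodic fields iff the non-compact group $\BG$ does not have property (T),
from mixing fields iff $\BG$ has the Haagerup property, and from factors of a
Poisson process iff $\BG$ is amenable. On every such group we characterize the
individual tail processes of ergodic fields and of Poisson factors. On $\Z$ and
$\R$, each one arises from an absolutely regular process with arbitrarily fast
mixing rate.
\end{abstract}

\section{Introduction}

The tail process of Basrak and Segers \cite{BaSe} describes a stationary
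regularly varying time series near a high exceedance. Planini\'c \cite{Plan}
observed that on $\Z^d$ its invariance properties are those of a Palm
distribution. Last \cite[Theorem 5.2]{Last} then proved, on a locally compact
Abelian group, that a spectrally decomposable field satisfies the space shift
formula iff its exceedance measure is mass-stationary. In
\cite[Section 9]{Last} he raised the problem of identifying these fields as
tail processes of stationary fields.

Such realizations were found for $\Z$ in \cite{Jan,DHS} and for $\Z^d$ in
\cite{Plan}; see \cite{So} for the theory on $\R$. The most general one known to
us is Hashorva's \cite[Theorem 3.12]{Ha}, which covers countable Abelian groups
and continuous fields on $\R^d$ with locally bounded tail measure. We solve the
problem on every locally compact second countable group, without continuity or
local boundedness of the paths. We also determine which ergodic properties the
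stationary field can be given. This is a real issue even on $\Z$, since the
usual max-stable realization is ergodic only if the underlying action is null
\cite{WRS}.

Section \ref{secsetting} fixes the setting, and Section \ref{secspectral}
extends the equivalence of \cite{Last} to non-Abelian groups. Section
\ref{secPoisson} contains our basic construction. As in de Haan's
representation of max-stable processes \cite{dH}, the field is read off from the
largest atom of a Poisson process. However, an atom competes only inside a random
window, and the windows become more and more invariant as the level grows. In
Section \ref{sectail} we deduce the characterization of tail processes,
Theorem \ref{tmain}.

In Section \ref{secanchor} we show that rare events of a Poisson process can be
anchored in an almost covariant way. For i.i.d.\ fields on countable groups
this is a theorem of Fr\k{a}czyk \cite{Fr}. We borrow his idea of revealing the
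noise in a random order and weighting locations by the information they give,
and obtain a short proof for all our groups.

Section \ref{secergodic} treats non-compact groups. Theorem \ref{tergodic} says
that a tail process comes from an ergodic field unless the group has property
(T) and the tail process is not null. By Theorem \ref{tmixing}, all tail
processes come from mixing fields iff the group has the Haagerup property, and
from Poisson factors iff it is amenable. The latter includes all groups in
\cite{Last} that are second countable. Theorem \ref{tPoisson} identifies the
tail processes of Poisson factors as the limits of moving shift processes. These
results are counterparts, for extremes, of the characterizations of property
(T) and of the Haagerup property by group actions in \cite{CW,GW,DJZ,Jo,Da}.

\section{Fields and tail measures}\label{secsetting}

Let $\BG$ be a locally compact second countable Hausdorff group with neutral
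element $e$, left Haar measure $\lambda$ and modular function $\Delta$, so that
$\int f(s^{-1})\Delta(s^{-1})\,\lambda(ds)=\int f\,d\lambda$. Fix compact sets
$e\in K_1\subset K_2\subset\cdots$ such that every compact set lies in some
$K_n$. A {\em flow} is a jointly measurable family of maps $\theta_s$,
$s\in\BG$, with $\theta_e=\mathrm{id}$ and $\theta_t\circ\theta_s=\theta_{st}$.
A measure preserved by the flow is {\em stationary}.

As in \cite{Last}, $\BH$ is a Polish space with a measurable action of
$(0,\infty)$ and a measurable map $|\cdot|\colon\BH\to[0,\infty)$ satisfying
$|ux|=u|x|$. Whenever weak convergence is involved, we assume that the action
and $|\cdot|$ are continuous.

A {\em field space} is a standard Borel space $\bF$ with a flow, a measurable
action of $(0,\infty)$ commuting with the flow, and a measurable map
$Y_e\colon\bF\to\BH$ with $Y_e(u\omega)=uY_e(\omega)$; compare
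\cite[Remark 5.9]{Last}. The main examples are spaces of functions
$\omega\colon\BG\to\BH$ with $\theta_s\omega=\omega(s\,\cdot)$ and
$Y_e(\omega)=\omega(e)$. We put $Y_s:=Y_e\circ\theta_s$ and write $Y$ both for
this field and for the identity on $\bF$. On $\{|Y_e|>0\}$ let
$W:=|Y_e|^{-1}Y$ and $W_s:=|Y_e|^{-1}Y_s$. Further let
\[
\xi:=\int\I\{s\in\cdot,|Y_s|>1\}\,\lambda(ds),\qquad
\xi':=\int\I\{s\in\cdot,|Y_s|>0\}\,\lambda(ds).
\]

Fix $\alpha>0$ and put $\rho(du):=\alpha u^{-\alpha-1}du$ on $(0,\infty)$. A
probability measure $\BQ$ on $\bF$ is {\em spectrally decomposable} if $|Y_e|$
has law $\rho|_{(1,\infty)}$ and is independent of $W$. It is
{\em non-degenerate} if $\BQ(\xi'(\BG)>0)=1$. A measure $\nu$ is
{\em homogeneous} if $\nu(uY\in\cdot)=u^\alpha\nu$ for $u>0$. By a {\em tail
measure} we mean a $\sigma$-finite, stationary and homogeneous measure with
$\nu(|Y_e|>1)=1$ and $\nu(\xi'(\BG)=0)=0$. Its {\em Palm measure} (that of
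$\xi$) is $\nu(\cdot\cap\{|Y_e|>1\})$. Homogeneity gives the polar decomposition
\begin{equation}\label{epolar}
\nu(\cdot\cap\{|Y_t|>0\})=\int\nu(|Y_t|>1,\,u|Y_t|^{-1}Y\in\cdot)\,\rho(du),
\quad t\in\BG .
\end{equation}

A {\em stationary field} has the form $X_s=X_e\circ\theta_s$, where $X_e$ is an
$\BH$-valued random element on a probability space with a flow preserving $\BP$.
Suppose that $\BP(|X_e|>u)$ is regularly varying with index $-\alpha$. We call
$Y$ the {\em tail process} of $X$ if, as $u\to\infty$, the finite-dimensional
distributions of $u^{-1}X$ given $|X_e|>u$ converge weakly to those of $Y$. We
call $Y$ (under $\BQ$) the {\em strong tail process} of $X$ if there is a random
element $Z$ of $\bF$ such that
\[
\big\|\BP(u^{-1}Z\in\cdot\mid |X_e|>u)-\BQ\big\|\to0
\]
in total variation and, for each compact $K$,
\begin{equation}\label{estrong}
\text{$X_s=Y_s(Z)$ for all $s\in K$, on events $\Omega_u$ with }
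\BP(\Omega_u\mid|X_e|>u)\to1 .
\end{equation}
This implies convergence of the paths on compact sets in any topology.

Ergodicity, weak mixing and mixing of $X$ refer to the flow on
$\sigma(X_s:s\in\BG)$. We call $X$ a {\em Poisson factor} if it is defined on
the configuration space of a Poisson process on $\BG\times M$ with intensity
$\lambda\otimes\mu$. Here $(M,\mu)$ is a standard $\sigma$-finite space and
$\theta_s$ moves an atom $(g,m)$ to $(s^{-1}g,m)$. For countable $\BG$ these are
the factors of i.i.d.\ fields. We refer to \cite{LP} for Poisson processes.

\section{Spectrally decomposable fields}\label{secspectral}

Following \cite{Last}, we call $\xi$ {\em mass-stationary} under $\BQ$ if the
Mecke equation holds; see \cite{LT,La10}. On a general group it reads
\begin{equation}\label{eMecke}
\BE_\BQ\int g(\theta_sY,s^{-1})\Delta(s^{-1})\,\xi(ds)=\BE_\BQ\int g(Y,s)\,\xi(ds)
\end{equation}
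for all measurable $g\ge0$. The {\em space shift formula} is the identity
\begin{multline}\label{eshift}
\BE_\BQ\int g(\theta_sW,s^{-1})\I\{|W_s|>0\}\Delta(s^{-1})\,\lambda(ds)\\
=\BE_\BQ\int g(|W_s|^{-1}W,s)|W_s|^\alpha\,\lambda(ds)
\end{multline}
for the same functions $g$.

\begin{proposition}\label{pPalm}
Let $\BQ$ be spectrally decomposable. Then \eqref{eMecke} and \eqref{eshift} are
equivalent. If $\BQ$ is non-degenerate, they hold iff $\BQ$ is the Palm measure
of a tail measure.
\end{proposition}
\begin{proof}
Let $\nu_e:=\int\BQ(uW\in\cdot)\,\rho(du)$ and let $\nu_s$ be its image under
$\theta_{s^{-1}}$. Then $\nu_s$ is homogeneous and carried by $\{|Y_s|>0\}$, and
$\nu_e$ restricted to $\{|Y_e|>1\}$ is $\BQ$. Let $m$ and $m'$ be the
restrictions of $\nu_s(d\omega)\lambda(ds)$ and $\nu_e(d\omega)\lambda(ds)$ to
$\{(\omega,s):|Y_e|>0,|Y_s|>0\}$.

Substitute $s^{-1}$ for $s$ on the left-hand sides of \eqref{eMecke} and
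\eqref{eshift}. Then \eqref{eMecke} says that $m=m'$ on
$\{|Y_e|>1,|Y_s|>1\}$. Since $\rho(u:u|W_s|>1)=|W_s|^\alpha$, equation
\eqref{eshift} says that the restrictions of $m$ and $m'$ to $\{|Y_s|>1\}$ have
the same image under $(\omega,s)\mapsto(|Y_s|^{-1}\omega,s)$. By homogeneity,
each statement is equivalent to $m=m'$. As the $\sigma$-field is countably
generated, this means that for $\lambda$-a.e.\ $s$
\begin{equation}\label{ecompatible}
\nu_s=\nu_e\quad\text{on }\{|Y_e|>0,|Y_s|>0\}.
\end{equation}

If $\BQ$ is the Palm measure of a tail measure $\nu$, then by \eqref{epolar} and
stationarity $\nu_s$ is the restriction of $\nu$ to $\{|Y_s|>0\}$. So
\eqref{ecompatible} holds for every $s$.

Conversely, let $\BQ$ be non-degenerate and let \eqref{ecompatible} hold for
a.e.\ $s$. Shifting, we find for every $t$ that $\nu_s=\nu_t$ on
$\{|Y_s|>0,|Y_t|>0\}$ for a.e.\ $s$. Take a probability density $w>0$ on $\BG$
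and put $J:=\int w\,d\xi'$. The set $\{J>0\}=\{\xi'(\BG)>0\}$ is invariant under
shifts and scaling, so it carries every $\nu_s$. Define the homogeneous,
$s$-finite measure
\[
\nu(d\omega):=\int w(s)J(\omega)^{-1}\,\nu_s(d\omega)\,\lambda(ds).
\]
For every $t$, its restriction to $\{|Y_t|>0\}$ is
$J^{-1}\int w(s)\I\{|Y_s|>0\}\lambda(ds)\cdot\nu_t=\nu_t$. An $s$-finite measure
carried by $\{J>0\}$ is recovered from these restrictions by the displayed
formula. Every shift of $\nu$ has the same restrictions, so $\nu$ is stationary.
The functions $\int w(t)\I\{|Y_t|>1/k\}\lambda(dt)$ are $\nu$-integrable and
increase to $J$, so $\nu$ is $\sigma$-finite. Hence $\nu$ is a tail measure with
Palm measure $\BQ$.
\end{proof}

\section{A Poisson construction}\label{secPoisson}

Fix a continuous probability density $w>0$ on $\BG$ such that
$w_K(t):=\sup_{s\in K}w(s^{-1}t)$ is integrable for every compact $K$. To get
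one, take $\varphi_k\ge0$ in $C_c(\BG)$ without a common zero and normalize
$\sum_k c_k\varphi_k$, where $c_k>0$ and
$c_k\|\varphi_k\|_\infty(1+\lambda(K_k\supp\varphi_k))\le2^{-k}$. Put
\[
R_s:=\Big(\int w(s^{-1}t)|Y_t|^\alpha\,\lambda(dt)\Big)^{1/\alpha}=R_e\circ\theta_s .
\]
Such averages are also used in \cite[Section 6]{Last} and \cite{DHS,So}.

\begin{lemma}\label{lR}
Let $\nu$ be a tail measure. On a shift and scale invariant set of full measure,
$s\mapsto R_s$ is positive, finite and continuous. For $r>0$ and compact $K$,
\[
\nu(R_e>r)=r^{-\alpha},\qquad
\nu\Big(\sup_{s\in K}R_s>r\Big)\le r^{-\alpha}\int w_K\,d\lambda .
\]
\end{lemma}
\begin{proof}
Let $v>0$ be integrable and $N^\alpha:=\int v(t)|Y_t|^\alpha\lambda(dt)$. Then
$N>0$ a.e. By \eqref{epolar},
\[
\int_{\{|Y_s|>1\}}|Y_t|^\alpha|Y_s|^{-\alpha}\,d\nu=\nu(|Y_t|>1,|Y_s|>0)\le1 .
\]
So $N<\infty$ a.e.\ on $\{|Y_s|>1\}$, and by homogeneity on $\{|Y_s|>0\}$. By
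Fubini's theorem and $\nu(\xi'(\BG)=0)=0$, we get $N<\infty$ a.e. Again by
\eqref{epolar}, $\int\I\{N>1\}|Y_t|^\alpha N^{-\alpha}d\nu=1$ for each $t$.
Integration against $v$ gives $\nu(N>1)=\int v\,d\lambda$. Now take $v=w$ and
$v=w_K$. The required invariant set is the one where
$0<\int w_{K_n}(t)|Y_t|^\alpha\lambda(dt)<\infty$ for all $n$. Continuity on it
follows by dominated convergence.
\end{proof}

We restrict all field spaces in this section to that invariant set. A
{\em window} is a standard Borel space $S$ with a flow, a $\sigma$-finite
stationary measure $\mu$, and probability densities $f_1,f_2,\ldots$ with
respect to $\mu$. We require that all maps $s\mapsto f_n(\theta_sx)$ are
continuous and that, for each compact $K$, the numbers
\[
\varepsilon_n(K):=\int\sup_{s\in K}|f_n\circ\theta_s-f_n|\,d\mu
\]
are finite and tend to $0$. The {\em trivial} window has a single point.

Given a window and tail measures $\nu_n$ of index $\alpha$ on field spaces
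$\bF_n$, let $E$ be the disjoint union of the spaces
$\bF_n\times S\times(0,\infty)$. Equip it with the measure $\Lambda$ that equals
$\nu_n\otimes\mu\otimes\mathrm{Leb}$ on the $n$-th part. We write
$z=(n,\omega,x,m)$ and $\theta_sz:=(n,\theta_s\omega,\theta_sx,m)$. Let $\eta$
be a Poisson process with intensity $\Lambda$.

Atoms with $f_n(\theta_sx)=0$ for all $s$ will play no role and are discarded.
The remaining part of $E$ is exhausted by the sets of finite measure
\[
\Big\{n\le k,\ m<k,\ \sup_{s\in K_k}R_s(\omega)>1/k,\
\sup_{s\in K_k}f_n(\theta_sx)>1/k\Big\}.
\]
The counting measures that are finite on these sets form a standard Borel space
with a flow, on which we realize $\eta$.

\begin{theorem}\label{tconstruction}
Let $\BQ_n$ be the Palm measure of $\nu_n$. There are functions
$\chi_n\colon(0,\infty)\to[0,1]$ with bounded supports and $\sum_n\chi_n=1$, and,
on the configuration space of $\eta$, a stationary field $X$ and a random element
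$Z$ of $\bigsqcup_n\bF_n$, such that \eqref{estrong} holds for every compact $K$
and, as $u\to\infty$,
\[
u^\alpha\BP(|X_e|>u)\to1,\qquad
\Big\|\BP(u^{-1}Z\in\cdot\mid|X_e|>u)-\sum_n\chi_n(u)\BQ_n\Big\|\to0 .
\]
\end{theorem}
\begin{proof}
Choose $\delta_n>0$ with
$\BE_{\BQ_n}\min\{1,\delta_n\sup_{s\in K_n}|\log R_s|\}\le2^{-n}$. Then choose
any $t_1\ge1$ and $t_{n+1}\ge t_n+\max\{1,1/\delta_n,1/\delta_{n+1}\}$, and put
$t_0:=-\infty$. Let $t\mapsto\chi_n(e^t)$ be $1$ at $t_n$, $0$ at the other
nodes $t_1,t_2,\ldots$, affine between consecutive nodes and constant on
$(-\infty,t_1]$. This function is $\delta_n$-Lipschitz and vanishes outside
$(t_{n-1},t_{n+1})$. Fix a compact $K\ni e$ and put
\[
D_n(u):=\BE_{\BQ_n}\sup_{s\in K}|\chi_n(uR_s)-\chi_n(u)|.
\]
Then $D_n(u)\le2^{-n}$ if $K\subset K_n$, and $D_n(u)\to0$ for fixed $n$. Hence
\begin{equation}\label{eD}
\sum_nD_n(u)\to0,\quad u\to\infty .
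\end{equation}

Call $z=(n,\omega,x,m)$ {\em active} at $s$ if
$m<f_n(\theta_sx)\chi_n(R_s(\omega))$. An atom {\em wins} at $s$ if it is active
at $s$ and its value $R_s$ exceeds that of every other atom active at $s$. By
Lemma \ref{lR}, the values $R_e$ of the atoms active at $e$ form a Poisson process
with intensity $\sum_n\chi_n\rho=\rho$. So a.s.\ there is a winner at $e$. Let
$Z$ be its component $\omega$. Define $X_s:=Y_s(\omega)$ if $(n,\omega,x,m)$ wins
at $s$, and let $X_s$ be a fixed element of $\BH$ if no atom does. Then
$X_s=X_e\circ\theta_s$.

Let $B_u$ be the set of $z$ which are active at $e$ and satisfy
$|Y_e(\omega)|>u$. By homogeneity, the image of $u^\alpha\Lambda|_{B_u}$ under
$z\mapsto u^{-1}\omega$ is
\[
\BQ^u:=\sum_n\BE_{\BQ_n}\chi_n(uR_e)\I\{Y\in\cdot\}.
\]
By \eqref{eD}, $\|\BQ^u-\sum_n\chi_n(u)\BQ_n\|\to0$. The Mecke formula for $\eta$
gives
\begin{equation}\label{eupper}
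u^\alpha\BP(|X_e|>u,\,u^{-1}Z\in\cdot)\le\BQ^u .
\end{equation}
It remains to show that asymptotically no mass is lost in \eqref{eupper}, even if
we insist that the same atom wins throughout $K$.

The $u^\alpha\Lambda$-measure of those $z\in B_u$ which are inactive at some
point of $K$ is
\begin{multline*}
\sum_n\BE_{\BQ_n}\int\sup_{s\in K}
\big(f_n(x)\chi_n(uR_e)-f_n(\theta_sx)\chi_n(uR_s)\big)^+\,\mu(dx)\\
\le\sum_n\big(2D_n(u)+(\chi_n(u)+D_n(u))\varepsilon_n(K)\big).
\end{multline*}
This tends to $0$. For fixed $N$, so does the $u^\alpha\Lambda$-measure of those
$z\in B_u$ with $n\le N$. Let $B_{u,N}$ consist of the remaining points of $B_u$.
They are active throughout $K$, and therefore satisfy $R_s>e^{t_N}$ on $K$.

Let $E_N$ be the set of $z$ which are active at some $s\in K$ with
$R_s>e^{t_N}$. Put $c_K:=(1+\sup_n\varepsilon_n(K))\int w_K\,d\lambda$. Lemma
\ref{lR} shows for $n\ge1$ and $r>0$ that
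\begin{equation}\label{ecompetitor}
\Lambda(\text{index $n$, active at some $s\in K$ with $R_s>r$})
\le c_K\max\{r,e^{t_{n-1}}\}^{-\alpha}.
\end{equation}
Since $t_n\ge n$, it follows that $\Lambda(E_N)\to0$ as $N\to\infty$. Consider the
event that $\eta$ has exactly one atom in $E_N$ and that this atom is in
$B_{u,N}$. On this event the atom wins throughout $K$, and $|X_e|>u$. The event
has probability
\[
e^{-\Lambda(E_N)}\Lambda(B_{u,N})=e^{-\Lambda(E_N)}u^{-\alpha}(1+o(1)).
\]
Letting $N\to\infty$ slowly with $u$ and comparing with \eqref{eupper} proves all
assertions.
\end{proof}

\begin{remark}\label{rpaths}\rm
Let $\BH$ be a separable Banach space and let all paths $Y(\omega)$ be continuous
(or c\`adl\`ag). Then $X$ can be given the same property. Take a proper left
invariant metric on $\BG$. Let $r(s)$ be the supremum of the radii of those balls
around $s$ on which a single atom wins, with $r(s):=0$ if there is no such ball.
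The function $r$ is covariant and $1$-Lipschitz. Replace $X_s$ by
$\min\{1,(r(s)-1)^+\}X_s$. Locally the new field is either zero or a continuous
multiple of one path. It is no larger in norm than $X$. By the proof above,
applied to a larger compact set, it agrees with $X$ on $K$ with conditional
probability tending to $1$. So the conclusions of the theorem persist.
\end{remark}

\section{Tail processes}\label{sectail}

\begin{theorem}\label{tmain}
For a non-degenerate probability measure $\BQ$ on a field space $\bF$, the
following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\BQ$ is spectrally decomposable and $\xi$ is mass-stationary.
\item[{\rm(b)}] $\BQ$ is spectrally decomposable and satisfies \eqref{eshift}.
\item[{\rm(c)}] $\BQ$ is the Palm measure of a tail measure.
\end{enumerate}
These conditions imply:
\begin{enumerate}
\item[{\rm(d)}] $Y$ is the strong tail process of a stationary field with
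$\BP(|X_e|>u)\sim u^{-\alpha}$.
\end{enumerate}
If the $Y_s$ generate the $\sigma$-field on $\bF$, and scaling and $|\cdot|$ are
continuous on $\BH$, then {\rm(a)--(d)} are all equivalent to:
\begin{enumerate}
\item[{\rm(e)}] $Y$ is the tail process of a stationary field.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{epolar}, (c) implies spectral decomposability. So (a)--(c) are
equivalent by Proposition \ref{pPalm}. Theorem \ref{tconstruction} with
$\nu_n=\nu$ and any window gives (d), and (d) implies (e).

Assume (e), and let $h$ be a bounded continuous function of finitely many
coordinates. Regular variation shows that $|Y_e|$ has law $\rho|_{(1,\infty)}$.
For $r\ge1$ we can compute the limit of
\[
\BE\,h(|X_e|^{-1}X)\I\{|X_e|>ru\}\big/\BP(|X_e|>u)
\]
at level $u$ and at level $ru$. This gives
$\BE_\BQ h(W)\I\{|Y_e|>r\}=r^{-\alpha}\BE_\BQ h(W)$, so $\BQ$ is spectrally
decomposable. In particular $\BQ(|Y_s|=1)=0$ for all $s$. By stationarity,
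\[
\BE\,h(u^{-1}X\circ\theta_{s^{-1}})\I\{|X_e|>u,|X_{s^{-1}}|>u\}
=\BE\,h(u^{-1}X)\I\{|X_s|>u,|X_e|>u\}.
\]
Divide by $\BP(|X_e|>u)$ and let $u\to\infty$. In the notation of Proposition
\ref{pPalm} we obtain $\nu_s=\nu_e$ on $\{|Y_e|>1,|Y_s|>1\}$, which gives
\eqref{eMecke}.
\end{proof}

If $\BQ$ is non-degenerate and satisfies (a)--(c), we call $Y$ an {\em intrinsic
tail process}. An example is the {\em constant tail process}, for which $Y_s=Y_e$
is a single real Pareto variable.

\begin{remark}\rm
Non-degeneracy is automatic on discrete groups, but cannot be dropped in general.
On $\R$ take $Y_s=Y_0\I\{s\in\{0,1\}\}$ with Pareto $Y_0$. Both sides of
\eqref{eMecke} and \eqref{eshift} vanish. But $Y$ is not a tail process, because
stationarity forces $\BQ(|Y_1|>1)=\BQ(|Y_{-1}|>1)$.
\end{remark}

\section{Anchoring rare events}\label{secanchor}

Let $\eta$ be a Poisson process on $\BG\times M$ with intensity
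$\lambda\otimes\mu$. Let $\Pi$ be an independent Poisson process on
$\BG\times(0,\infty)$ with intensity $\lambda\otimes\mathrm{Leb}$. The flow acts
on both. Given a rare event, the next result produces the distribution of a
random anchor on which any two occurrences of the event almost agree. The weights
in the proof replace the entropy support maps of \cite{Fr}. They are estimated by
martingale arguments of the kind used for Hellinger processes \cite{JS}.

\begin{proposition}\label{panchor}
For each $\varepsilon>0$ there is a $\delta>0$ with the following property. For
every $A\in\sigma(\eta)$ with $0<\BP(A)<\delta$ there is a measurable random
probability density $p(g)=p(\eta,\Pi,g)$ on $\BG$ such that
\begin{equation}\label{eanchor}
\BE\,\I_A\,(\I_A\circ\theta_s)\int|p(g)-p(s^{-1}g)\circ\theta_s|\,\lambda(dg)
\le\varepsilon\,\BP(A),\quad s\in\BG .
\end{equation}
\end{proposition}
\begin{proof}
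Call an event {\em local} if it depends only on the restriction of $\eta$ to
$D\times M$ for some compact $D$. Replacing $A$ by $A_1$, with $p$ fixed, changes
the left-hand side of \eqref{eanchor} by at most $4\BP(A\triangle A_1)$. So we may
assume that $A$ is local.

Fix a relatively compact open neighbourhood $V$ of $e$. For an atom $i=(g_i,t_i)$
of $\Pi$, let $U_i^-$ be the union of the sets $g_jV$ with $t_j<t_i$, and let
$U_i:=U_i^-\cup g_iV$. For $U\subset\BG$, let $\Phi^A(U)$ be the probability of
$A$ when $\eta$ is kept on $U\times M$ and resampled elsewhere. Put
\[
L_i^A:=\Phi^A(U_i)/\Phi^A(U_i^-),
\]
with $L_i^A:=1$ if the denominator vanishes. Define $h_i^A\ge0$ by letting
$(h_i^A)^2$ be the mean of $((L_i^A)^{1/2}-1)^2$ when $\eta$ is resampled on
$(U_i\setminus U_i^-)\times M$. Let $v^A:=(v_i^A)_i$, where
$v_i^A:=(\log L_i^A,h_i^A)$, and write $\|\cdot\|$ for the $\ell^2$-norm.

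We argue conditionally on $\Pi$. Let $D$ be a compact set on which all events
under consideration depend. Almost surely, the atoms with $g_iV\cap D\ne\emptyset$
have distinct times without a finite accumulation point, and finitely many of
their sets $g_iV$ cover $D$. Number them $1,\ldots,N$ in order of time, until $D$
is covered. All other atoms have $v_i^A=0$. Let $\cA_i$ be generated by $\eta$ on
$(U_i\cap D)\times M$, and let $\cA_0$ be trivial. Then
\[
L_i^A=\BP(A\mid\cA_i)/\BP(A\mid\cA_{i-1}),\qquad
\prod_{i=1}^NL_i^A=\BP(A)^{-1}\quad\text{a.s.\ on }A,
\]
and $h_i^A$ is $\cA_{i-1}$-measurable. Write $\BP_A:=\BP(\cdot\mid A)$. For
$\cA_i$-measurable $h\ge0$ we have
$\BE_A[h\mid\cA_{i-1}]=\BE[hL_i^A\mid\cA_{i-1}]$.

We first show that $v^A$ is long. Let $c>0$, $b:=e^c$ and $c':=(1+\sqrt b)^2$. For
all $x\ge0$,
\[
x^2\I\{x\le b\}\le1+2(x-1)+c'(\sqrt x-1)^2 .
\]
Hence $\BE_A[L_i^A\I\{L_i^A\le b\}\mid\cA_{i-1}]\le\exp(c'(h_i^A)^2)$, and so
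\[
\BE_A\prod_{i=1}^NL_i^A\I\{L_i^A\le b\}\exp(-c'(h_i^A)^2)\le1 .
\]
On $A\cap\{\|v^A\|\le c\}$ the product is at least $e^{-c'c^2}/\BP(A)$. Therefore
\begin{equation}\label{elong}
\BP_A(\|v^A\|\le c)\le e^{c'c^2}\BP(A).
\end{equation}

Next we show that $v^A$ changes little on passing to a local event $B\subset A$
of positive probability. The martingale $q_i:=\BP_A(B\mid\cA_i)$ takes values in
$[0,1]$, and $L_i^B=L_i^Aq_i/q_{i-1}$. Let $\gamma\in(0,1)$. Optional stopping
gives $\BP_A(B,\min_iq_i<\gamma)\le\gamma$. On $B\cap\{\min_iq_i\ge\gamma\}$ we
have $|\log L_i^A-\log L_i^B|\le\gamma^{-1}|q_i-q_{i-1}|$. By the triangle
inequality in $L^2$ we also have there
\begin{align*}
|h_i^A-h_i^B|^2&\le\BE\big[((L_i^A)^{1/2}-(L_i^B)^{1/2})^2\mid\cA_{i-1}\big]\\
&=\BE_A\big[(1-(q_i/q_{i-1})^{1/2})^2\mid\cA_{i-1}\big]
\le\gamma^{-2}\BE_A[(q_i-q_{i-1})^2\mid\cA_{i-1}].
\end{align*}
Since $\BE_A\sum_i(q_i-q_{i-1})^2\le1$, on this event
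$\|v^A-v^B\|^2\le\gamma^{-2}T$ for a variable $T\ge0$ with $\BE_AT\le2$. Markov's
inequality yields
\begin{equation}\label{estable}
\BP_A(B,\|v^A-v^B\|>\gamma^{-2})\le3\gamma .
\end{equation}

If $0<\|v^A\|<\infty$, define
\[
p^A(g):=\sum_i\frac{|v_i^A|^2}{\|v^A\|^2}\,\frac{\I\{g\in g_iV\}}{\lambda(V)} .
\]
Otherwise put $p^A:=\I_V/\lambda(V)$. Fix $s$, and let $A':=\theta_s^{-1}A$ and
$B:=A\cap A'$. We may assume that $\BP(B)>0$. The construction is covariant, so
$p^{A'}(g)=p^A(s^{-1}g)\circ\theta_s$ whenever $0<\|v^{A'}\|<\infty$. Apply
\eqref{estable} to $B\subset A$ and to $B\subset A'$, and \eqref{elong} with
$c=8\gamma^{-3}$. Outside a subset of $B$ of probability at most
$(6\gamma+e^{c'c^2}\BP(A))\BP(A)$, we obtain on $B$ that
$\|v^A-v^{A'}\|\le2\gamma^{-2}$ and $\|v^A\|>8\gamma^{-3}$. In that case
$v^{A'}\ne0$, and by the Cauchy--Schwarz inequality
\[
\int|p^A-p^{A'}|\,d\lambda
\le2\Big\|\frac{v^A}{\|v^A\|}-\frac{v^{A'}}{\|v^{A'}\|}\Big\|
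\le\frac{4\|v^A-v^{A'}\|}{\|v^A\|}\le\gamma .
\]
So with $p:=p^A$, the left-hand side of \eqref{eanchor} is at most
$(13\gamma+2e^{c'c^2}\BP(A))\BP(A)$. Choose first $\gamma$ and then $\delta$.
\end{proof}

\section{Ergodic properties}\label{secergodic}

From now on $\BG$ is non-compact. We use the following facts from
\cite[Chapters 1, 2 and Appendix G]{BHV} and \cite[Chapter 2]{CCJJV}.
\begin{itemize}
\item $\BG$ is amenable iff $L^\infty(\BG)$ has a left invariant mean, iff there
are probability densities $h_n$ with $\|h_n(s^{-1}\cdot)-h_n\|_1\to0$ uniformly
for $s$ in compact sets.
\item $\BG$ has the Haagerup property iff continuous positive definite functions
vanishing at infinity approximate $1$ uniformly on compact sets, iff there is a
proper continuous conditionally negative definite function $\psi$ on $\BG$.
\item $\BG$ has property (T) iff there are a compact $K$ and an $\varepsilon>0$
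with $\max_{s\in K}\|\pi(s)v-v\|\ge\varepsilon\|v\|$ for all vectors $v$ of all
unitary representations $\pi$ without non-zero invariant vectors. This holds iff
every continuous conditionally negative definite function is bounded.
\end{itemize}
The function $d(s):=\|\pi(s)v-v\|$ satisfies $d(s)\le d(st)+d(t)$. Integrating
over $t$ in a compact neighbourhood $V$ of $e$ gives
\begin{equation}\label{eaverage}
\max_{s\in K}d(s)\le\frac2{\lambda(V)}\int_{KV\cup V}d(t)\,\lambda(dt).
\end{equation}

We say that a sequence $(s_k)$ {\em disperses} a stationary measure $\mu$ if
$\mu(B\cap\theta_{s_k}^{-1}B)\to0$ whenever $\mu(B)<\infty$. It suffices to check
this along an increasing sequence of sets of finite measure exhausting the space.
Hence a sequence which disperses $\mu$, or every $\nu_n$, also disperses the
measure $\Lambda$ of Section \ref{secPoisson}. The following fact is standard;
see \cite{Roy,Da}.

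\begin{lemma}\label{ldisperse}
A Poisson process is weakly mixing if some sequence disperses its intensity
measure. It is mixing if every sequence tending to infinity does.
\end{lemma}
\begin{proof}
Let $h,h'$ be bounded functions of the atoms in a set $B$ of finite measure.
Deleting the atoms in $B\cap\theta_{s_k}^{-1}B$ makes $h$ and
$h'\circ\theta_{s_k}$ independent. With probability tending to $1$ there are no
such atoms, so the covariance tends to $0$. By density this holds for all square
integrable $h,h'$, and likewise for two independent copies of the process.
\end{proof}

In particular Poisson factors are mixing. Actions as in the next lemma were
constructed in \cite{DJZ,Jo,Da}. We need a pathwise version, which we obtain from
the stationary Gaussian systems familiar from \cite{Ka}.

\begin{lemma}\label{lwindow}
{\rm(i)} If $\BG$ is amenable, there is a window with $S=\BG$, $\mu=\lambda$ and
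$\theta_sx=s^{-1}x$.

{\rm(ii)} For every continuous conditionally negative definite $\psi$ there is a
window such that each sequence with $\psi(s_k)\to\infty$ disperses $\mu$.
\end{lemma}
\begin{proof}
Fix a probability density $\varphi\in C_c(\BG)$.

(i) With $h_n$ as above put $f_n(x):=\int\varphi(t)h_n(t^{-1}x)\lambda(dt)$. Then
$f_n(s^{-1}x)=\int\varphi(s^{-1}t)h_n(t^{-1}x)\lambda(dt)$ is continuous in $s$,
and for $s\in K$
\[
|f_n(s^{-1}x)-h_n(x)|\le\|\varphi\|_\infty
\int_{K\supp\varphi}|h_n(t^{-1}x)-h_n(x)|\,\lambda(dt).
\]
We may assume that $e\in K$. Integrating over $x$ shows that $\varepsilon_n(K)$ is
finite and tends to $0$.

(ii) Let $\Gamma$ be a measurable centred Gaussian field with $\Gamma_e=0$ and
$\BE(\Gamma_s-\Gamma_t)^2=\psi(s^{-1}t)$. The field
$\tilde\Gamma_s:=\int\varphi(s^{-1}t)\Gamma_t\,\lambda(dt)$ has continuous paths,
and the law of $(\tilde\Gamma_{rs}-\tilde\Gamma_r)_{s\in\BG}$ does not depend on
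$r$. Moreover $O_K:=\sup_{s\in K}|\tilde\Gamma_s-\tilde\Gamma_e|$ is integrable,
because $\BE|\Gamma_t|$ is locally bounded. On $S:=C(\BG,\R)$, with
$\theta_sx:=x(s\,\cdot)$, the measure
\[
\mu:=\int_\R\BP(c+\tilde\Gamma-\tilde\Gamma_e\in\cdot)\,dc
\]
is therefore stationary. Let $k_n(c):=n^{-1}(1-|c|/n)^+$ and
$f_n(x):=k_n(x(e))$. Then
$\varepsilon_n(K)\le2\|k_n'\|_1\BE O_K=4n^{-1}\BE O_K$. Finally,
\[
\mu(|x(e)|\le r,|x(s)|\le r)\le2r\,\BP(|\tilde\Gamma_s-\tilde\Gamma_e|\le2r).
\]
This tends to $0$ as $\psi(s)\to\infty$, since the standard deviation of
$\tilde\Gamma_s-\tilde\Gamma_e$ is at least
$\psi(s)^{1/2}-2\max_{\supp\varphi}\psi^{1/2}$.
\end{proof}

Put $\phi(s):=\BQ(|Y_s|>1)$. We call $Y$ {\em null} if
\[
\inf\Big\{n^{-2}\sum_{i,j=1}^n\phi(s_i^{-1}s_j):n\ge1,\ s_1,\ldots,s_n\in\BG\Big\}=0 .
\]
The constant tail process is not null. If $X$ has tail process $Y$, we write
$A_u:=\{|X_e|>u\}$ and $v_u:=\BP(A_u)^{-1/2}(\I_{A_u}-\BP(A_u))$. Let
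$\pi(s)h:=h\circ\theta_s$ be the unitary representation on the centred square
integrable functions of $X$. Then $\|v_u\|\le1$ and, for every $s$,
\begin{equation}\label{ecoefficient}
\langle\pi(s)v_u,v_u\rangle=\BP(|X_s|>u\mid A_u)-\BP(A_u)\to\phi(s).
\end{equation}

\begin{theorem}\label{tergodic}
For an intrinsic tail process $Y$ the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $Y$ is the tail process of an ergodic field.
\item[{\rm(ii)}] $Y$ is the strong tail process of a weakly mixing field.
\item[{\rm(iii)}] $Y$ is null or $\BG$ does not have property {\rm(T)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i) and property (T). Let $\kappa$ be the average
of $\delta_e$ and the uniform distribution on $KV\cup V$, with $K$ from the
definition of (T). For unit vectors $v$ we have
$\|(v+\pi(s)v)/2\|^2=1-d(s)^2/4$. Since $\pi$ has no non-zero invariant vector,
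\eqref{eaverage} and Jensen's inequality give
$r:=\|\int\pi(s)\,\kappa(ds)\|<1$. By \eqref{ecoefficient} and dominated
convergence,
\[
\iint\phi(s^{-1}t)\,\kappa^{*k}(ds)\,\kappa^{*k}(dt)
=\lim_{u\to\infty}\Big\|\int\pi(s)v_u\,\kappa^{*k}(ds)\Big\|^2\le r^{2k}.
\]
Sampling $s_1,\ldots,s_n$ independently from $\kappa^{*k}$ shows that the infimum
defining nullity is at most $1/n+r^{2k}$. So $Y$ is null, and (iii) holds.

Assume (iii), and let $\nu$ be the tail measure of $Y$. We apply Theorem
\ref{tconstruction} with $\nu_n=\nu$. If $\BG$ does not have property (T), use the
window of Lemma \ref{lwindow}(ii) with unbounded $\psi$. Lemma \ref{ldisperse}
then gives (ii).

If $Y$ is null, use the trivial window. It suffices to find a sequence dispersing
$\nu$. Let $h\in L^2(\nu)$ be invariant and $A:=\{|Y_e|>1\}$. Then
\[
\int_A|h|\,d\nu=\Big\langle|h|,\frac1n\sum_i\I_A\circ\theta_{s_i}\Big\rangle
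\le\|h\|\Big(n^{-2}\sum_{i,j}\phi(s_i^{-1}s_j)\Big)^{1/2},
\]
so $h=0$ a.e.\ on $A$. The same applies to $h(c\,\cdot)$ for $c>0$. Hence $h=0$
a.e.\ on $\{|Y_e|>0\}$, by invariance on each $\{|Y_s|>0\}$, and thus a.e.\ by
Fubini's theorem. Now let $\nu(B)<\infty$. The element of least norm in the closed
convex hull of the shifts of $\I_B$ is invariant, hence zero. Therefore
$\inf_s\nu(B\cap\theta_s^{-1}B)=0$. Choose sets $B_k\uparrow\bF$ of finite measure
and $s_k$ with $\nu(B_k\cap\theta_{s_k}^{-1}B_k)<1/k$. This sequence disperses
$\nu$.
\end{proof}

\begin{theorem}\label{tmixing}
If $\BG$ has the Haagerup property, then every intrinsic tail process is the
strong tail process of a mixing field. If $\BG$ is amenable, this field can be
taken to be a Poisson factor. Conversely, if the constant tail process is the tail
process of a mixing field (respectively of a Poisson factor), then $\BG$ has the
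Haagerup property (respectively is amenable).
\end{theorem}
\begin{proof}
Apply Theorem \ref{tconstruction} with $\nu_n=\nu$. In the Haagerup case use Lemma
\ref{lwindow}(ii) with proper $\psi$, and then Lemma \ref{ldisperse}. In the
amenable case use Lemma \ref{lwindow}(i) and the bijection
\[
(n,\omega,x,m)\mapsto(x,(n,\theta_x\omega,m)).
\]
By stationarity of $\nu$ it maps $\Lambda$ to a product of $\lambda$ and a
$\sigma$-finite measure. It turns the flow into left translation of the first
coordinate, since $\theta_{s^{-1}x}\theta_s\omega=\theta_x\omega$. So $X$ is a
Poisson factor.

Now let $X$ have the constant tail process, so that $\phi\equiv1$. If $X$ is
mixing, the positive definite functions in \eqref{ecoefficient} vanish at
infinity. We have $\|\pi(s)v_u-v_u\|\to0$ for each $s$. By \eqref{eaverage} and
dominated convergence this is uniform on compact sets. So $\BG$ has the Haagerup
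property.

If $X$ is a Poisson factor, Proposition \ref{panchor} provides densities $p_u$ for
the events $A_u$, with errors $\varepsilon_u\to0$. The probability densities
$\bar p_u(g):=\BE[p_u(g)\mid A_u]$ satisfy, by stationarity,
\begin{equation}\label{eReiter}
\|\bar p_u-\bar p_u(s^{-1}\cdot)\|_1\le\varepsilon_u+2\,\BP(|X_s|\le u\mid A_u).
\end{equation}
The right-hand side tends to $0$. Any weak$^*$ limit point of $\bar p_u$ is thus a
left invariant mean on $L^\infty(\BG)$.
\end{proof}

For time series we can say more. Let $\beta(k)$ be the coefficient of absolute
regularity, that is, the supremum over events of the difference between the joint
law of $(X_s)_{s\le0}$ and $(X_s)_{s\ge k}$ and the product of their laws.

\begin{corollary}\label{cbeta}
Let $\BG=\Z$ or $\BG=\R$, and let $b(k)>0$ be any non-increasing sequence. Every
intrinsic tail process is the strong tail process of a stationary process with
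$\beta(k)\le b(k)$ for all $k\ge2$.
\end{corollary}
\begin{proof}
Use the window $S=\BG$, $\theta_sx=x-s$, $f_n(x)=n^{-1}(1-|x|/n)^+$. An atom is
active at $s$ only if $|x-s|<n$. Suppose it is active both somewhere in
$(-\infty,0]$ and somewhere in $[k,\infty)$. Then $2n>k$, and it is active
somewhere in $[-2n,0]$. By \eqref{ecompetitor} with $K=[-1,0]\cap\BG$, the mean
number of such atoms is at most
\[
\ell(k):=\sum_{n>k/2}2nc_Ke^{-\alpha t_{n-1}}.
\]
Deleting them makes the two halves of $X$ independent, so $\beta(k)\le3\ell(k)$.
We are free to choose the $t_n$ so large that
$6nc_Ke^{-\alpha t_{n-1}}\le2^{-n}b(2n)$ for $n\ge2$.
\end{proof}

The corollary fails if $b$ may vanish, since $\beta(k)=0$ forces $|Y_s|=0$ for
$|s|\ge k$.

We turn to individual tail processes of Poisson factors. Let $C$ be a measurable
field on a standard $\sigma$-finite space $(M,\mu)$ such that
$a:=\iint|C_{g^{-1}}|^\alpha\,\lambda(dg)\,d\mu$ is positive and finite. Remove the
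part of $M$ where the inner integral vanishes. Make $\BG\times(0,\infty)\times M$
a field space by scaling the second coordinate and putting
\[
\theta_s(g,u,m):=(s^{-1}g,u,m),\qquad Y_s(g,u,m):=uC_{g^{-1}s}(m).
\]
Then $a^{-1}\lambda\otimes\rho\otimes\mu$ is a tail measure. Under its Palm
measure $\BQ_C$ we call $Y$ a {\em moving shift process}. We have
\begin{equation}\label{emoving}
\BE_{\BQ_C}h(W)=a^{-1}\iint|C_{g^{-1}}|^\alpha\,
h\big((C_{g^{-1}t}/|C_{g^{-1}}|)_{t\in\BG}\big)\,\lambda(dg)\,d\mu .
\end{equation}
For Abelian $\BG$ these are the intrinsic tail processes with
$\int|Y_s|^\alpha\lambda(ds)<\infty$ a.s.; see \cite[Theorem 7.6]{Last}. For random
subsets of countable groups, the analogue of the ``only if'' part below is proved
in \cite{Fr}. A result related to the ``if'' part, for weak containment, is
\cite[Corollary 5.5]{BB}.

\begin{theorem}\label{tPoisson}
Let $\BH$ be a separable Banach space with norm $|\cdot|$. An $\BH$-valued random
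field $Y$ is the tail process of a Poisson factor iff it is the limit, in
finite-dimensional distributions, of a sequence of moving shift processes (all
with the same index $\alpha$).
\end{theorem}
\begin{proof}
Given such a sequence, apply Theorem \ref{tconstruction} to the corresponding tail
measures and the trivial window. Then $X$ is a Poisson factor. Since
$\chi_n(u)\to0$ for each $n$, the finite-dimensional distributions of
$\sum_n\chi_n(u)\BQ_n$ converge to those of $Y$.

Conversely, let $X$ be a Poisson factor with tail process $Y$. As in the proof of
Theorem \ref{tmain}, $|Y_e|$ is Pareto and independent of $W$. So it suffices to
approximate $W$. Take $p_u$ and $\varepsilon_u\to0$ from Proposition
\ref{panchor}, applied to $A_u$. For fixed $j\ge0$,
\[
a_j(u):=\BE\big[|X_e/u|^\alpha\I\{2^ju<|X_e|\le2^{j+1}u\}\mid A_u\big]\to\alpha\log2 .
\]
Let $k=k(u)\to\infty$ so slowly that this convergence is uniform in $j<k$ and that
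$2^{k\alpha}\varepsilon_u\to0$. Put $\hat X_t:=u^{-1}X_t\I\{u<|X_t|\le2^ku\}$. On
the product of the configuration space $\Omega$ of $(\eta,\Pi)$ and $(0,\infty)$,
equipped with $\BP\otimes\mathrm{Leb}$, define
\[
C_t(\omega,m):=\hat X_t(\omega)\I\{m<p_u(\theta_t\omega,t^{-1})\}.
\]
Insert this in \eqref{emoving} and replace $\theta_{g^{-1}}\omega$ by $\omega$.
This gives $a=\BE|\hat X_e|^\alpha=\BP(A_u)\sum_{j<k}a_j(u)$ and
\begin{multline*}
a\,\BE_{\BQ_C}h(W)=\BE\,|\hat X_e|^\alpha\iint\I\{m<p_u(g)\}\\
\times h\big((|\hat X_e|^{-1}\hat X_t\I\{m<p_u(t^{-1}g)\circ\theta_t\})_{t\in\BG}\big)
\,dm\,\lambda(dg).
\end{multline*}
Let $h$ be a bounded continuous function of the coordinates in a finite set $T$.
By \eqref{eanchor}, dropping the indicators inside $h$ changes the right-hand side
by at most $2\|h\|_\infty|T|2^{k\alpha}\varepsilon_u\BP(A_u)=o(a)$. Therefore
\begin{equation}\label{ebands}
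\BE_{\BQ_C}h(W)=\sum_{j<k}\frac{a_j(u)}{\sum_{i<k}a_i(u)}\,
\BE^{u,j}h(|\hat X_e|^{-1}\hat X)+o(1),
\end{equation}
where $\BP^{u,j}$ is the probability measure proportional to
$|X_e|^\alpha\I\{2^ju<|X_e|\le2^{j+1}u\}\BP$.

This measure depends only on $2^ju$. Hence under it $|X_e|^{-1}X$ converges to $W$
in finite-dimensional distributions as $u\to\infty$, uniformly in $j$. Under
$\BP^{u,j}$ we have $\hat X_t/|\hat X_e|=X_t/|X_e|$ unless $|X_t|/|X_e|<2^{-j}$ or
$|X_t|/|X_e|>2^{k-j-1}$. In the first case the two differ by at most $2^{-j}$. For
$\sqrt k\le j\le k-\sqrt k$, the second case has uniformly vanishing probability.
The other values of $j$ carry a vanishing share of the weight in \eqref{ebands}.
So $\BE_{\BQ_C}h(W)\to\BE h(W)$. As the choice of $k(u)$ did not depend on $h$, any
sequence $u\to\infty$ gives the required approximation.
\end{proof}

\begin{example}\rm
Let $\BG$ be countable, let $\BG_0$ be a subgroup, and let
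$Y_s:=Y_e\I\{s\in\BG_0\}$ with Pareto $Y_e$. This is an intrinsic tail process,
and it is null iff $\BG_0$ has infinite index. On a group with property (T), it
therefore comes from an ergodic field iff the index is infinite. On any group, it
comes from a factor of an i.i.d.\ field iff $\BG_0$ is amenable. For sufficiency,
take $C$ to be the indicator of a right F\o lner set of $\BG_0$ in Theorem
\ref{tPoisson}. Necessity follows from \eqref{eReiter} for $s\in\BG_0$.
\end{example}

\section{Concluding remarks}

Theorems \ref{tergodic} and \ref{tPoisson} decide, on every non-compact group,
whether a given tail process comes from an ergodic field or from a Poisson factor.
For mixing, Theorem \ref{tmixing} determines the groups on which there is no
restriction. On groups without the Haagerup property we have no criterion for an
individual process. A sufficient condition is that $Y$ be a finite-dimensional
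limit of a sequence of intrinsic tail processes for each of which $\phi(s)\to0$ as
$s\to\infty$. Indeed, their tail measures are dispersed by every sequence tending
to infinity, so Theorem \ref{tconstruction} and Lemma \ref{ldisperse} apply. We do
not know whether this condition is necessary.

All our limits concern exceedances at a single point. We make no claim about
regular variation of suprema over compact sets, which is part of the results of
\cite{So,Ha} and requires local boundedness of the tail measure.

\end{document}
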